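# The Cellularization Principle without smallness: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cellularization Principle of Greenlees and Shipley detects Quillen equivalences by testing the derived unit on cells, provided the cells are small on both sides. We prove a version for arbitrary cells, in which the unit is tested on wedges of cells. Its only hypothesis is that certain Tate ring spectra annihilate the cells, and we show that this hypothesis is the weakest possible. The same holds for $\kappa$-small cells, and the original theorem is the case $\kappa=\aleph_0$. As an application, the Hasse principle for modules extends from finite to countable diagrams of rings exactly over algebras of finite weak dimension.

## 1. Introduction

Let $F:\mathbb M\rightleftarrows\mathbb N:U$ be a Quillen adjunction between right proper, stable, cellular model categories. All functors below are derived. Let $\mathcal K$ be a set of objects of $\mathbb M$, called *cells*, closed up to equivalence under $\Sigma^{\pm1}$. By [GS1, Theorem 2.7(1)] there is an induced Quillen adjunction

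$$F:\ \mathcal K\text{-cell-}\mathbb M\ \rightleftarrows\ F\mathcal K\text{-cell-}\mathbb N\ :U. \tag{$*$}$$

### Known results

Greenlees and Shipley [GS1, Theorem 2.7(2)] proved that $(*)$ is a Quillen equivalence if, for every cell $A$, both $A$ and $FA$ are small and the unit $A\to UFA$ is an equivalence. The monoidal version [BGKS, §5.1] and the version for left localizations [PW] retain smallness assumptions. Smallness is also the reason that the Hasse principle of [GS2, Proposition 4.1] is restricted to finite diagrams of rings.

Two relaxations are known.

- For derived tensor functors between dg categories, Nicolás and Saorín [NiS] characterize full faithfulness. The images of the representable modules need only be small in the localizing subcategory they generate.
- For $\kappa$-small cells, [Lu, 5.3.5.11] reduces the problem to testing the unit on *all* $\kappa$-small cell complexes.

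I know of no earlier result that determines when a test on cells and their wedges is enough.

### Definitions

Let $\mathcal C=\operatorname{Loc}(\mathcal K)$ and $\mathcal D=\operatorname{Loc}(F\mathcal K)$ be the localizing subcategories generated by the cells and their images in the underlying $\infty$-categories. Write $\operatorname{map}$ for mapping spectra and $\wedge$ for the action of spectra on a cocomplete stable $\infty$-category. A *wedge* is a coproduct. Let $\mathcal T\subseteq\mathcal C$ be the thick subcategory generated by all wedges of cells. Call $\mathcal K$ *strong* if $\mathcal T=\mathcal C$.

Let $\kappa$ be an infinite regular cardinal or the symbol $\infty$. An object $X$ is *$\kappa$-small in $\mathcal C$* if $\operatorname{map}(X,-)$ preserves $\kappa$-filtered colimits in $\mathcal C$. Every object is $\infty$-small. For $\kappa=\aleph_0$ this is ordinary smallness, measured inside $\mathcal C$.

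The *wedge test* is the following condition, with no bound on size if $\kappa=\infty$.

> $(W_\kappa)$ The unit $W\to UFW$ is a $\mathcal K$-cellular equivalence for every wedge $W$ of fewer than $\kappa$ cells.

For $X\in\mathcal C$, form the ghost tower $X=X^0\to X^1\to\cdots$ of [Ch], in which $X^{n+1}$ is the cofibre of $\bigvee_{A\in\mathcal K}\bigvee_{[A,X^n]}A\to X^n$. Put

$$t(X)=\operatorname{colim}_n\operatorname{map}(X,X^n).$$

This is a form of Tate cohomology: it is the endomorphism ring spectrum of $X$ in the Verdier quotient $\mathcal C/\mathcal T$ (compare [NS, §I.3]). Our hypothesis is:

> $(T_\kappa)$ $\ t(X)\wedge A\simeq0$ for every cell $A$ and every $X$ that is $\kappa$-small in $\mathcal C$.

### New results

**Theorem A (Cellularization Principle).**

1. *Suppose that the cells are $\kappa$-small in $\mathcal C$ and satisfy $(T_\kappa)$. Then $(*)$ is a Quillen equivalence if and only if $(W_\kappa)$ holds and the objects of $F\mathcal K$ are $\kappa$-small in $\mathcal D$. In particular, under $(T_\infty)$, it is a Quillen equivalence if and only if $(W_\infty)$ holds, with no smallness on either side.*
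2. *Assume nothing about $\mathcal K$. Suppose that $F\mathcal K$ is strong, or that it satisfies $(T_\infty)$ and is closed up to equivalence under smashing with finite spectra. Then $(*)$ is a Quillen equivalence if and only if $(W_\infty)$ holds.*

For small cells, $(T_{\aleph_0})$ is automatic and $(W_{\aleph_0})$ is a condition on single cells. So Theorem A contains the theorem of Greenlees and Shipley. When $\mathcal K$ is strong, part 1 is a routine thick subcategory argument, but $(T_\infty)$ is strictly weaker than being strong. It cannot be weakened further:

**Theorem B (Converse).** *Let $\mathcal M$ be a presentable stable $\infty$-category. Let $\mathcal K$ be a set of cells in $\mathcal M$ that are $\kappa$-small in $\operatorname{Loc}(\mathcal K)$ and fail $(T_\kappa)$. Then there is a Quillen adjunction between proper, stable, cellular, combinatorial model categories, with source a model of $\mathcal M$, such that:*

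- *the objects of $F\mathcal K$ are $\kappa$-small in $\mathcal D$;*
- *the unit is a weak equivalence on every wedge of cells;*
- *$(*)$ is not a Quillen equivalence.*

*There is also such a counterexample whose target is a model of $\mathcal M$ and whose cells have image $\mathcal K$.*

Thus, for presentable $\mathcal M$, the criterion of Theorem A(1) is valid for all adjunctions out of $\mathcal M$ **if and only if** $(T_\kappa)$ holds. The condition can be computed.

**Proposition C.**

1. *If $\mathcal C$ is linear over a field, then $(T_\infty)$ holds if and only if $\mathcal K$ is strong.*
2. *For a ring $R$ and $\mathcal K=\{\Sigma^iR\}\subset D(R)$, condition $(T_\infty)$ holds if and only if $R$ has finite global dimension. Condition $(T_{\aleph_1})$ holds if and only if $R$ has finite weak dimension.*
3. *Suppose $\mathcal C$ is compactly generated. Then $(T_\kappa)$ holds if and only if $K(n)_*t(X)=0$ for all $\kappa$-small $X$ and all Morava $K$-theories $K(n)$, at any prime and with $0\le n\le\infty$, that do not annihilate every cell.*
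4. *Suppose $\mathcal K$ is a skeleton of the small objects of $\mathcal C$, with fewer than $\aleph_\omega$ homotopy classes of maps. Then $(T_\infty)$ holds. It can fail with $\aleph_\omega$ maps.*
5. *For $0<n<\infty$, the set of spectra $\{\Sigma^iK(n)\}$ satisfies $(T_\infty)$. It is not strong, and its objects are not small in $\mathcal C$.*

The next result extends the Hasse principle of [GS1, §6] and [GS2] to infinite diagrams.

**Theorem D.** *Let $R$ be an algebra over a field, and put $W_0=\bigoplus_{i\in\mathbb Z}\Sigma^iR^{(\mathbb N)}$. The following are equivalent.*

1. *$R$ has finite weak dimension.*
2. *For every countable diagram $R_\bullet$ of dg algebras under $R$ such that $W_0\to\operatorname{holim}(R_\bullet\otimes_RW_0)$ is an equivalence, extension of scalars is an equivalence from $D(R)$ to the $R_\bullet$-cellular $R_\bullet$-modules.*

Finally, one cannot avoid a hypothesis on the cells by testing complexes with a bounded number of stages. An *$\alpha$-stage complex* is the last term of a continuous sequence $(X_\gamma)_{\gamma\le\alpha}$ in which $X_0=0$ and each cofibre $X_{\gamma+1}/X_\gamma$ is a wedge of cells.

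**Theorem E.** *For every ordinal $\alpha\geq1$ there are a Quillen adjunction and a set of cells such that the unit is a weak equivalence on all $\alpha$-stage complexes, but $(*)$ is not a Quillen equivalence.*

## 2. The defect and the Tate ring

The underlying $\infty$-category of a stable model category is locally small, stable and bicomplete, and Quillen adjunctions induce adjunctions [Ci, Chapter 7]. By [Hi, 5.1.1, 5.1.5], the cellularization $\mathcal K$-cell-$\mathbb M$ models $\mathcal C$, and the inclusion of $\mathcal C$ has a right adjoint $\Gamma$. So $(*)$ models the adjunction $F:\mathcal C\rightleftarrows\mathcal D:G$, where $G=\Gamma U$.

The cells detect equivalences in $\mathcal C$. A spectrum that annihilates every cell annihilates every object of $\mathcal C$.

Define the *defect* to be the exact functor

$$\delta=\operatorname{cofib}(\mathrm{id}\to GF):\mathcal C\to\mathcal C.$$

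Then $\delta X=0$ exactly when the unit at $X$ is a $\mathcal K$-cellular equivalence. The following lemma is the formal part of the proof in [GS1].

**Lemma 1.** *The adjunction $(*)$ is a Quillen equivalence if and only if $\delta=0$. This holds if $\delta$ vanishes on cells and $G$ preserves wedges.*

*Proof.* If $\delta=0$, then $F$ is fully faithful. Its essential image is then localizing and contains $F\mathcal K$, so it is $\mathcal D$. The converse is clear. If $G$ preserves wedges, then the kernel of $\delta$ is localizing. ∎

**Lemma 2.** *Let $X\in\mathcal C$, and put $\tau_X=\operatorname{colim}_n\operatorname{map}(-,X^n)$.*

1. *The functor $\tau_X$ vanishes on $\mathcal T$. The spectrum $t(X)=\tau_X(X)$ is a ring spectrum whose unit is the class of $\mathrm{id}_X$.*
2. *$t(X)=0$ if and only if $X\in\mathcal T$.*
3. *Let $\Phi$ be an exact functor from $\mathcal C$ to a cocomplete stable $\infty$-category. If $\Phi$ vanishes on wedges of cells, then $\Phi X$ is a retract of $t(X)\wedge\Phi X$.*

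*Proof.* By construction, the fibre of $X\to X^n$ lies in $\mathcal T$.

(1) For a wedge of cells $W$, the maps $[W,X^n]_*\to[W,X^{n+1}]_*$ are zero. So the exact functor $\tau_X$ vanishes on wedges of cells, and hence on $\mathcal T$. The stable Yoneda lemma gives

$$\operatorname{End}(\tau_X)\simeq\lim_n\tau_X(X^n)\simeq\tau_X(X),$$

and the identity corresponds to the class of $\mathrm{id}_X$.

(2) If $X\in\mathcal T$, use (1). If $t(X)=0$, then some map $X\to X^n$ is null, so $X$ is a retract of its fibre.

(3) Each $\Phi X\to\Phi X^n$ is an equivalence. Exact functors induce natural maps of mapping spectra, so we obtain

$$t(X)\longrightarrow\operatorname{colim}_n\operatorname{map}(\Phi X,\Phi X^n)\simeq\operatorname{map}(\Phi X,\Phi X).$$

This sends the unit to the identity. Its adjoint $t(X)\wedge\Phi X\to\Phi X$ is the required retraction. ∎

Part 3 does not require $\Phi$ to preserve any infinite colimits. This is what replaces smallness.

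We also use a known fact on pure global dimension [Be, §11]; for spectra, see [CS].

> **(P)** Suppose a stable $\infty$-category is compactly generated, and a skeleton of its small objects has at most $\aleph_n$ homotopy classes of maps, with $n<\omega$. Then every object lies in the thick subcategory generated by wedges of small objects.

## 3. Proof of Theorem A

In both parts the stated conditions are clearly necessary. We prove that they are sufficient.

**Part 1.** First let $\kappa=\infty$. By $(W_\infty)$ and Lemma 2(3), $\delta X$ is a retract of $t(X)\wedge\delta X$. This is zero by $(T_\infty)$, since $\delta X\in\mathcal C$. Now apply Lemma 1.

Next let $\kappa$ be a cardinal. For a $\kappa$-filtered diagram $(Y_i)$ in $\mathcal D$ and a cell $A$, the $\kappa$-smallness of $A$ and $FA$ gives

$$\operatorname{map}(A,\operatorname{colim}GY_i)\simeq\operatorname{colim}\operatorname{map}(FA,Y_i)\simeq\operatorname{map}(A,G\operatorname{colim}Y_i).$$

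So $G$, and hence $\delta$, preserves $\kappa$-filtered colimits.

Every wedge of cells is the $\kappa$-filtered colimit of its subwedges with fewer than $\kappa$ cells. Thus $(W_\kappa)$ implies that $\delta$ vanishes on all wedges of cells. By Lemma 2(3) and $(T_\kappa)$, it vanishes on all $\kappa$-small objects. Since $\mathcal C$ is generated under colimits by a set of $\kappa$-small objects, every object is a $\kappa$-filtered colimit of $\kappa$-small objects [Lu, §§5.3.5, 5.5.1]. Hence $\delta=0$.

**Part 2.** For $Y\in\mathcal D$, let $t'(Y)$ be the Tate ring formed with respect to $F\mathcal K$. We claim that $t'(Y)$ annihilates $\mathcal C$.

If $F\mathcal K$ is strong, then $t'(Y)=0$. In the other case, note that $(W_\infty)$ makes $F$ fully faithful on $\mathcal T$. For a finite spectrum $V$ and a cell $A$, we have $V\wedge A\in\mathcal T$ and $F(V\wedge A)\simeq FA'$ for some cell $A'$. Hence $V\wedge A\simeq A'$. Applying (P) to spectra shows that $E\wedge A\in\mathcal T$ for every spectrum $E$. Now

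$$F(t'(Y)\wedge A)\simeq t'(Y)\wedge FA=0,$$

so $t'(Y)\wedge A=0$. This proves the claim.

For a set $I$, define an exact functor $\Phi_I:\mathcal D\to\mathcal C$ by

$$\Phi_I(Y)=\operatorname{cofib}\Big(\bigvee_IGY\to G\bigvee_IY\Big).$$

Every wedge of objects of $F\mathcal K$ has the form $FW$ for a wedge of cells $W$. The units at $W$ and at $\bigvee_IW$ are equivalences in $\mathcal C$, so $\Phi_I(FW)=0$. By Lemma 2(3) and the claim, $\Phi_I=0$.

Thus $G$ preserves wedges of constant families. Any family $(Y_i)_{i\in I}$ is a retract of the constant family with value $\bigvee_jY_j$. So $G$ preserves all wedges, and Lemma 1 applies. ∎

**The original theorem.** If the cells are small, then the small objects of $\mathcal C$ are the retracts of finite cell complexes. These lie in $\mathcal T$, so $(T_{\aleph_0})$ holds by Lemma 2(2). This recovers [GS1, Theorem 2.7(2)].

The version with cells chosen in $\mathbb N$ also extends. Suppose $\mathcal L$ is a set of cells in $\mathbb N$ on which the counit is an equivalence, and apply Theorem A to $\mathcal K=U\mathcal L$. The wedge test then says that $\bigvee UB_i\to U\bigvee B_i$ is a $\mathcal K$-cellular equivalence for families of fewer than $\kappa$ objects $B_i\in\mathcal L$. For $\kappa=\aleph_0$ this is automatic, which recovers [GS1, Theorem 2.7(3)].

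**Remark.** The object $\mathbb Z[1/p]$ is small in the localizing subcategory of $D(\mathbb Z)$ that it generates. So $\mathbb Z[1/p]$-cell-$\mathbb Z$-modules and $\mathbb Z[1/p]$-modules *are* Quillen equivalent, contrary to [GS1, Example 3.2]. The object $\mathbb Z/p^\infty$ considered there is cellularly equivalent to the cellular object $\mathbb Q_p$.

## 4. Proof of Theorem B

We construct the counterexamples as $\infty$-categories. The following standard argument turns them into Quillen adjunctions of the required kind.

**Lemma 3.** *Every left adjoint $F:\mathcal M\to\mathcal N$ between presentable stable $\infty$-categories is modelled by a left Quillen functor between proper, stable, cellular, combinatorial model categories.*

*Proof.* Choose a regular cardinal $\mu$ such that both categories are $\mu$-compactly generated and $F$ restricts to a map $\mathcal M^\mu\to\mathcal N^\mu$ between small quasicategories of $\mu$-compact objects. Let $u:I\to J$ be the induced functor between their categories of simplices. The last vertex maps $I\to\mathcal M^\mu$ and $J\to\mathcal N^\mu$ are natural, and they are localizations [Ci, §7.3].

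Stabilize the composite of accessible localizations $\mathcal P(I)\to\mathcal P(\mathcal M^\mu)\to\mathcal M$, where $\mathcal P$ denotes presheaves of spaces. This gives an exact accessible localization $q_I:\operatorname{Fun}(I^{op},\mathrm{Sp})\to\mathcal M$. Define $q_J$ in the same way. Then $q_Ju_!\simeq Fq_I$, because both functors preserve colimits and their restrictions to $I$ agree.

Model the two functor categories by projective model structures on diagrams of symmetric spectra. These are proper, stable, cellular and combinatorial, and $u_!$ is left Quillen. Model $q_I$ and $q_J$ by left Bousfield localizations at sets of maps closed under $\Sigma^{\pm1}$. The results are left proper and cellular [Hi, 4.1.1], still combinatorial, and stable and right proper [BR, §4]. Since $q_Ju_!\simeq Fq_I$, the functor $u_!$ preserves local equivalences between cofibrant objects. It therefore remains left Quillen [Hi, 3.3.18], and it models $F$. ∎

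Fix a $\kappa$-small object $X\in\mathcal C$ and a cell $A_0$ with $t(X)\wedge A_0\ne0$.

**Lemma 4.** *There is an accessible exact functor $h:\mathcal M\to\mathrm{Sp}$ that vanishes on all wedges of cells and has $h(X)\simeq t(X)$. If $\kappa\ne\infty$, then $h|_{\mathcal C}$ preserves $\kappa$-filtered colimits.*

*Proof.* Put $\lambda=\kappa$ if $\kappa\neq\infty$. Otherwise choose a regular $\lambda$ such that $X$ and all cells are $\lambda$-small. Let $\mathcal T_\lambda$ be the thick subcategory generated by wedges of fewer than $\lambda$ cells. It is essentially small, and its objects are $\lambda$-small in $\mathcal C$.

The $\infty$-category of maps $X\to T$ with $T\in\mathcal T_\lambda$ has finite limits, so its opposite is filtered. Taking the colimit over this opposite category, define

$$g(Y)=\operatorname*{colim}_{X\to T}\operatorname{map}(T,Y),\qquad h(Y)=\operatorname{cofib}\big(g(Y)\to\operatorname{map}(X,Y)\big).$$

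These functors are exact and accessible, and their restrictions to $\mathcal C$ preserve $\lambda$-filtered colimits.

The functor $\Omega^\infty$ commutes with filtered colimits. So on $\mathcal T_\lambda$, the map $\Omega^\infty g\to\Omega^\infty\operatorname{map}(X,-)$ is the canonical presentation of a space-valued functor as a colimit of corepresentables. It is therefore an equivalence. Since $\mathcal T_\lambda$ is closed under suspension, $h$ vanishes on $\mathcal T_\lambda$. Passing to $\lambda$-filtered colimits, $h$ vanishes on all wedges of cells, and hence on $\mathcal T$.

It follows that $h(X)\simeq\operatorname{colim}_nh(X^n)$, so there is a cofibre sequence

$$\operatorname{colim}_ng(X^n)\longrightarrow t(X)\longrightarrow h(X).$$

After interchanging colimits, the first term is $\operatorname{colim}_{X\to T}\tau_X(T)$. This is zero by Lemma 2(1). ∎

Define $H:\mathcal M\to\mathcal M$ by $H(Y)=h(Y)\wedge A_0$. This functor is exact and accessible and takes values in $\mathcal C$. It vanishes on wedges of cells, and $HX\ne0$.

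Let $\mathcal N$ be the lax equalizer of $\mathrm{id}$ and $H$, whose objects are pairs $(Y,\,Y\to HY)$. By [NS, Proposition II.1.5], $\mathcal N$ is presentable and stable, the forgetful functor $P:\mathcal N\to\mathcal M$ is conservative and preserves colimits, and there are natural fibre sequences

$$\operatorname{map}(N,N')\xrightarrow{\ P\ }\operatorname{map}(PN,PN')\longrightarrow\operatorname{map}(PN,HPN'). \tag{1}$$

The zero transformation $\mathrm{id}\to H$ defines a functor $Z:\mathcal M\to\mathcal N$, $Y\mapsto(Y,0)$, with $PZ=\mathrm{id}$. Since $P$ is conservative and preserves colimits, $Z$ preserves colimits. Hence both $Z$ and $P$ are left adjoints. The two counterexamples are $Z$ with cells $\mathcal K$, and $P$ with cells $Z\mathcal K$.

*Smallness.* Suppose $\kappa\ne\infty$. The functor $P$ maps $\operatorname{Loc}(Z\mathcal K)$ into $\mathcal C$. For a cell $A$, both $\operatorname{map}(A,-)$ and $\operatorname{map}(A,H-)$ preserve $\kappa$-filtered colimits in $\mathcal C$. By (1), $ZA$ is $\kappa$-small in $\operatorname{Loc}(Z\mathcal K)$.

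*The units on wedges.* Let $W$ be a wedge of cells. As $HW=0$, sequence (1) shows that

$$P:\operatorname{map}(N,ZW)\to\operatorname{map}(PN,W)$$

is an equivalence for all $N$. This says that the unit for $P$ is an equivalence at $ZW$. Taking $N=ZY$ and using $PZ=\mathrm{id}$, we see that $Z:\operatorname{map}(Y,W)\to\operatorname{map}(ZY,ZW)$ is an equivalence for all $Y\in\mathcal M$. So the unit for $Z$ is an equivalence at $W$.

*Failure of equivalence.* Since $0\ne HX\in\mathcal C$, some cell $A$ has $\operatorname{map}(A,HX)\ne0$. By (1), the map $P:\operatorname{map}(ZA,ZX)\to\operatorname{map}(A,X)$ is not an equivalence. Neither is its section induced by $Z$. So neither $Z:\mathcal C\to\operatorname{Loc}(Z\mathcal K)$ nor $P:\operatorname{Loc}(Z\mathcal K)\to\mathcal C$ is fully faithful.

Lemma 3 completes the proof of Theorem B. ∎

**Remark.** For $\kappa=\infty$, wedges of unbounded size are needed in the test. Suppose $\mathcal M$ is linear over a field, $S$ is any set of cellular objects, and $X\in\mathcal C$ lies outside $\operatorname{thick}(S)$. Repeat the construction with $\operatorname{thick}(S)$ in place of $\mathcal T_\lambda$ and with any nonzero cell $A_0$. Then $h$ vanishes on $S$. Also $h(X)\ne0$, since $\mathrm{id}_X$ does not factor through $\operatorname{thick}(S)$. As in part (1) of §5 below, this gives $HX\neq0$. So the unit is an equivalence on $S$ but not at $X$.

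## 5. Proof of Proposition C

**(1)** Let $k$ be the field. A nonzero $Hk$-module has a suspension of $Hk$ as a retract, and each cell $A$ is a retract of $Hk\wedge A$. So the $Hk$-module $t(X)$ annihilates a nonzero cell only if $t(X)=0$. Apply Lemma 2(2).

**(2)** We first show that $t(X)\wedge R=0$ implies $t(X)=0$. Put $B=\pi_0t(X)$. Since $t(X)$ is an $H\mathbb Z$-module, $HB$ is a retract of it. Hence $B\otimes_{\mathbb Z}R=\pi_0(HB\wedge HR)=0$.

Tensoring with $\mathbb Q$ shows that one of the rings $B$ and $R$ has characteristic $m\geq 1$. For each prime $p\mid m$, that ring is nonzero modulo $p$, so the other is zero modulo $p$. Thus $m$ is zero in one ring and invertible in the other. If $m$ is zero, or invertible, in $R$, then it acts in the same way on $X$ and hence on $B$. In both cases $m$ is zero and invertible in $B$. So $B=0$ and $t(X)=0$.

Therefore $(T_\kappa)$ says that every $\kappa$-small complex lies in $\mathcal T$. Let $\ell(X)$ be the least $n$ for which $X\to X^n$ is null, so that $\ell(X)<\infty$ exactly when $X\in\mathcal T$. By the ghost lemma [Ch, Theorem 3.5], $\ell$ is subadditive in cofibre sequences and satisfies $\ell(\bigvee X_i)=\sup\ell(X_i)$. We use two results from [HL]:

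- $\ell$ is bounded on $D(R)$ if and only if $R$ has finite global dimension;
- $\ell$ is bounded on perfect complexes if and only if $R$ has finite weak dimension.

Taking countable wedges shows that $\ell$ is finite on all complexes, or on all $\aleph_1$-small complexes, only if it is bounded on them. Every $\aleph_1$-small complex is a retract of a sequential colimit of perfect complexes. Such a colimit is the cofibre of a map between wedges of perfect complexes. So $\ell$ is bounded on $\aleph_1$-small complexes exactly when it is bounded on perfect ones. Both assertions follow.

**(3)** If $K(n)_*t(X)\ne0$, then a suspension of $K(n)$ is a retract of $K(n)\wedge t(X)$. So $K(n)$ annihilates everything that $t(X)$ does. This proves necessity.

Conversely, let $Q$ be small in $\mathcal C$. Then $\operatorname{map}(Q,E\wedge Q)\simeq E\wedge\operatorname{End}(Q)$ for every spectrum $E$. By hypothesis, each Morava $K$-theory therefore annihilates $t(X)$ or $\operatorname{End}(Q)$. By the nilpotence theorem [HoS, Theorem 3], a ring spectrum whose Morava $K$-theories all vanish is zero. Hence $t(X)\wedge\operatorname{End}(Q)=0$, and the unit map $Q\to t(X)\wedge Q$ is null. After smashing with $t(X)$ this map is split injective, so $t(X)\wedge Q=0$. Such objects $Q$ generate $\mathcal C$.

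**(4)** The first assertion follows from (P) and Lemma 2(2). For the second, let $R$ be the free Boolean ring on $\aleph_\omega$ generators. It has infinite global dimension [Pi]. It is von Neumann regular, so each perfect complex is a retract of a wedge of suspensions of $R$. Thus the perfect complexes and the set $\{\Sigma^iR\}$ define the same subcategory $\mathcal T$. By (1) and (2), condition $(T_\infty)$ fails.

**(5)** We use the facts that $L_n$ is smashing and that $L_nV\in\operatorname{thick}(K(n))$ for a finite spectrum $V$ of type $n$; see [HS, §8]. Every $X\in\mathcal C$ is $E(n)$-local, so

$$V\wedge X\simeq L_nV\wedge X\in\operatorname{thick}(K(n)\wedge X)\subseteq\mathcal T.$$

Hence $DV\wedge t(X)\simeq\tau_X(V\wedge X)=0$, where $DV$ is the dual of $V$. The Künneth theorem gives $t(X)\wedge K(n)=0$, which is $(T_\infty)$.

Every object of $\mathcal T$ is killed by a power of $p$. This fails for $\bigvee_jL_nV_j\in\mathcal C$, where $V_j$ is a generalized Moore spectrum of type $n$ with $p^jE(n)_*V_j\ne0$. So $\mathcal K$ is not strong.

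Finally, for a wedge of cells $W$ we have $[K(n),W]_*\cong\operatorname{Hom}_{K(n)_*}(K(n)_*K(n),W_*)$. Since $K(n)_*K(n)$ has infinite rank, $K(n)$ is not small in $\mathcal C$. ∎

For example, a left Quillen functor out of spectra is fully faithful on $\operatorname{Loc}(K(n))$ as soon as its unit is a cellular equivalence on wedges of suspensions of $K(n)$. No smallness in the target is needed.

## 6. Proof of Theorem D

Work with left modules over the $k$-algebra $R$. The functor $F=R_\bullet\otimes_R-$ has right adjoint $\operatorname{holim}$. By Lemma 3, Theorem A applies to this adjunction, with $\mathcal K=\{\Sigma^iR\}$.

**(1)⇒(2).** Countable homotopy limits of complexes commute with $\aleph_1$-filtered colimits, so $FR=R_\bullet$ is $\aleph_1$-small. Every countable wedge of cells is a retract of $W_0$, so $(W_{\aleph_1})$ holds. Apply Theorem A(1) and Proposition C(2).

**(2)⇒(1).** Suppose $R$ has infinite weak dimension. Choose perfect complexes $Q_j$ with $\ell(Q_j)>j$. Put $X=\bigoplus_jQ_j$, and let $X=X(0)\to X(1)\to\cdots$ be the direct sum of their ghost towers, realized by maps of complexes. Each of these maps is zero on homology, but $Q_m\to X\to X(m)$ is nonzero in $D(R)$.

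The complexes $B_m=\operatorname{Hom}_k(X(m),k)$ form an inverse tower of right $R$-modules whose maps are zero on homology. Form the tower of trivial square-zero extensions

$$R_m=R\oplus(R\otimes_kB_m).$$

Its defect is

$$\delta(Y)=\operatorname{holim}_m\,R\otimes_k(B_m\otimes_R^{L}Y).$$

If $Y$ is a wedge of cells, then the maps in this tower are zero on homology, so $\delta(Y)=0$. In particular, $R_\bullet$ satisfies the hypothesis in (2). We show that $\delta(X^{(\mathbb N)})\ne0$.

For perfect $Q$ there is a natural equivalence

$$B_m\otimes^L_RQ\simeq\operatorname{Hom}_k(\operatorname{RHom}_R(Q,X(m)),k).$$

So $H_0(B_m\otimes^L_RQ_m)\to H_0(B_0\otimes^L_RQ_m)$ is dual to the nonzero map $[Q_m,X]\to[Q_m,X(m)]$. Put $V_m=R\otimes_kH_0(B_m\otimes_R^LX)$. We may then choose $v_m\in V_m$ with nonzero image in $V_0$.

We finish with the direct sum device of Emmanouil [Em]. Suppose $\delta(X^{(\mathbb N)})=0$. By the Milnor sequence, both $\lim$ and $\lim^1$ of the tower $V_m^{(\mathbb N)}$ vanish. Write $\pi$ for its transition maps, and let $y_m\in V_m^{(\mathbb N)}$ be $v_m$ placed in coordinate $m$. Since $\lim^1=0$, there are $x_m\in V_m^{(\mathbb N)}$ with

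$$x_m-\pi x_{m+1}=y_m\qquad(m\ge0).$$

Since $\lim V_m=0$, these equations have a unique solution in each coordinate. In coordinate $j$, that solution is the image of $v_j$ for $m\le j$, and zero for $m>j$. So every coordinate of $x_0$ is nonzero. This is impossible in a direct sum. ∎

Both categories in this counterexample are compactly generated module categories.

## 7. Proof of Theorem E

Let $k$ be a field and $\Lambda$ the ordinal $\alpha\cdot\omega$. Put $\mathcal M=\operatorname{Fun}(\Lambda^{op},D(k))$. For $\beta\in\Lambda$, let $S_\beta$ have value $k$ at $\beta$ and zero elsewhere. Take $\mathcal K=\{\Sigma^iS_\beta\}$.

The constant diagram $\underline k$ is cellular, because its subdiagrams supported on initial segments form a continuous filtration with quotients $S_\beta$. Let $F:\mathcal M\to\mathcal N$ be the accessible exact localization onto the diagrams $Y$ with

$$\operatorname{map}(\underline k,Y)=\operatorname{holim}Y=0.$$

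Then $F\underline k=0$, so $F$ is not fully faithful on $\mathcal C$. It remains to show that every $\alpha$-stage complex lies in $\mathcal N$.

Let $(X_\gamma)_{\gamma\le\alpha}$ be the filtration of such a complex. We show by induction on $\gamma$ that, for all $\beta\in\Lambda$, the structure map

$$X_\gamma(\beta+\gamma)\to X_\gamma(\beta)$$

is zero on homology. This is clear for $\gamma=0$.

For the successor step, all nonidentity structure maps of a wedge of cells vanish on homology. So the image in $H_*X_{\gamma+1}(\beta+\gamma)$ of a class at $\beta+\gamma+1$ lifts to $H_*X_\gamma(\beta+\gamma)$. By induction it vanishes at $\beta$.

For a limit ordinal $\gamma$, a class in $H_*X_\gamma(\beta+\gamma)$ comes from $X_{\gamma'}$ for some $\gamma'<\gamma$. The structure map to $\beta$ factors through $\beta+\gamma'$, so the class again vanishes at $\beta$.

The ordinals $\alpha\cdot n$ are cofinal in $\Lambda$, and we have shown that each map in the tower $(X_\alpha(\alpha\cdot n))_n$ is zero on homology. The Milnor sequence gives $\operatorname{holim}X_\alpha=0$. Thus $X_\alpha\in\mathcal N$, and the unit at $X_\alpha$ is an equivalence. Lemma 3 supplies the Quillen adjunction. ∎

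## References

- [BGKS] D. Barnes, J. P. C. Greenlees, M. Kędziorek, B. Shipley, *Rational SO(2)-equivariant spectra*, arXiv:1511.03291.
- [BR] D. Barnes, C. Roitzheim, *Stable left and right Bousfield localisations*, Glasgow Math. J. 56 (2014).
- [Be] A. Beligiannis, *Relative homological algebra and purity in triangulated categories*, J. Algebra 227 (2000).
- [Ch] J. D. Christensen, *Ideals in triangulated categories: phantoms, ghosts and skeleta*, Adv. Math. 136 (1998).
- [CS] J. D. Christensen, N. P. Strickland, *Phantom maps and homology theories*, Topology 37 (1998).
- [Ci] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
- [Em] I. Emmanouil, *Mittag-Leffler condition and the vanishing of lim¹*, Topology 35 (1996).
- [GS1] J. P. C. Greenlees, B. Shipley, *The Cellularization Principle for Quillen adjunctions*, Homology Homotopy Appl. 15 (2013); arXiv:1301.5583.
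- [GS2] J. P. C. Greenlees, B. Shipley, *Homotopy theory of modules over diagrams of rings*, arXiv:1309.6997.
- [Hi] P. S. Hirschhorn, *Model Categories and Their Localizations*, Amer. Math. Soc., 2003.
- [HoS] M. J. Hopkins, J. H. Smith, *Nilpotence and stable homotopy theory II*, Ann. of Math. 148 (1998).
- [HL] M. Hovey, K. Lockridge, *The ghost and weak dimensions of rings and ring spectra*, arXiv:0903.4659.
- [HS] M. Hovey, N. P. Strickland, *Morava K-theories and localisation*, Mem. Amer. Math. Soc. 139 (1999).
- [Lu] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [NiS] P. Nicolás, M. Saorín, *Generalized tilting theory*, arXiv:1208.2803; see also *Classical derived functors as fully faithful embeddings*, arXiv:1403.4726.
- [NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).
- [Pi] R. S. Pierce, *The global dimension of Boolean rings*, J. Algebra 7 (1967).
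- [PW] L. Pol, J. Williamson, *The Left Localization Principle, completions, and cofree G-spectra*, arXiv:1910.01410.
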